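\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\hatna}{\widehat{\nabla}}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the Flaherty-Keller formula for densely packed elastic composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Flaherty-Keller formula, with a bounded remainder, for the effective moduli of a periodic array of nearly touching hard inclusions. The upper bound comes from the Keller-type function, as usual. The lower bound comes from an explicit divergence-free stress which is supported in the gap and is a polynomial of degree at most two across it. No singular solutions of the Lam\'e system and no elliptic estimates are needed.
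\end{abstract}

\section{Introduction}

The effective moduli of a composite with hard inclusions diverge when the inclusions approach each other, and the leading term is determined by the thin gaps between them. We recall the results closest to this paper; a broader account is in section 10.10 of \cite{Milton}.

Keller \cite{Keller} found the leading term of the effective conductivity for a dense array of perfectly conducting cylinders by taking the potential to be linear across each gap. Berlyand and Kolpakov \cite{BK} justified this by matching primal and dual variational bounds, with a trial current that runs straight across the gap. See also \cite{Gorb}, and \cite{BGN} for suspensions.

The corresponding formula in elasticity is due to Flaherty and Keller \cite{FK}, and its first proof to Kang and Yu \cite{KY1}. Their lower bound uses singular solutions of the Lam\'e system built from nuclei of strain, together with estimates for these solutions from \cite{KY2}. The remainder is stated as $O(1)$ in the preprint version of \cite{KY1}, where $\epsilon$ below denotes the width of the gap; Li and Li \cite{LL} report $O(\epsilon^{-1/4})$ for the journal version. A second proof, with remainder $O(1)$ for ellipses and for curvilinear squares, is given in \cite{LL}, and the method is carried further by Li and Xu \cite{LX}. It adds a corrector to the Keller-type function and bounds the gradient of the error pointwise by the energy iteration of Bao, Li and Li \cite{BLL}. Both proofs thus pass through a precise description of the stress concentration.

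The purpose of this paper is to show that no such description is needed. We keep the primal-dual framework and the Keller-type function of \cite{KY1}, and change the dual test function. A trial stress has to be in equilibrium, but it need not come from a displacement. So we take the leading part of the stress of the Keller-type function and integrate the two equilibrium equations across the gap. This gives the matrices \eqref{sigma} below. They differ from the stress of the Keller-type function by $O(1)$ in $L^2$, and the formula follows, with remainder $O(1)$, for every smooth symmetric strictly convex inclusion. The proof uses only the divergence theorem, the Cauchy-Schwarz inequality and Taylor's formula.

We emphasize that the tools are classical. The form of the variational principle used here is that of Prager and Synge \cite{PS}, and combining it with stresses that are polynomial in the thickness variable goes back to Morgenstern's justification of plate theory \cite{Morgenstern} (see also \cite{BSS}). What we add is the choice \eqref{sigma}, which plays for the Lam\'e system the role of the trial current of \cite{BK}.

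Section \ref{sec:FK} states the formula, and section \ref{sec:variation} contains the variational principle. The test functions are written down in section \ref{sec:test} and estimated in section \ref{sec:proof}.

\section{The Flaherty-Keller formula}\label{sec:FK}

The setting is that of \cite{KY1}. The period cell is $Y=(-L_1,L_1)\times(-L_2,L_2)$. The inclusion $D$ is a smooth strictly convex domain, symmetric in both coordinate axes, with $\overline D\subset Y$. It lies at distance $\epsilon/2$ from the sides $x=\pm L_1$, and $\kappa_0>0$ is the curvature of $\p D$ at the closest points $(\pm(L_1-\epsilon/2),0)$. We write $\Omega=Y\setminus\overline D$.

As $\epsilon\to0$, one may fix $D$ and $L_2$ and decrease $L_1$. One may also fix $Y$ and let $D$ vary, provided that $1/\kappa_0$ is bounded and $\p D$ is uniformly $C^4$. The proof is the same in both cases. Constants in $O(\cdot)$ and $\lesssim$ are independent of $\epsilon$.

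The Lam\'e constants of the matrix satisfy $\mu>0$ and $\lambda+\mu>0$. For a displacement $u$ and a symmetric matrix $A$, put
$$
\hatna u=\tfrac12(\nabla u+\nabla u^T),\qquad
\Cbb A=\lambda(\operatorname{tr}A)I+2\mu A,\qquad
\p_\nu u=(\Cbb\hatna u)n,
$$
where $n$ is the outward unit normal. With $A:B=\sum a_{ik}b_{ik}$ and $|A|^2=A:A$, splitting $A$ into a multiple of $I$ and a trace-free part gives
\begin{equation}\label{coercive}
\Cbb A:A\ge\alpha|A|^2,\qquad \alpha:=2\min\{\mu,\lambda+\mu\}>0 .
\end{equation}

Let $\Psi_1=(1,0)^T$ and $\Psi_2=(0,1)^T$. For $j=1,2$, denote by $v_j\in H^1(\Omega)$ the unique weak solution of
\begin{equation}\label{cell}
\begin{cases}
\nabla\cdot\Cbb\hatna v_j=0 &\text{in }\Omega,\\
v_j=0 &\text{on }\p D,\\
v_j=\pm\frac12\Psi_j &\text{on }x=\pm L_1,\\
\p_\nu v_j=0 &\text{on }y=\pm L_2 .
\end{cases}
\end{equation}
Thus $v_j$ takes the prescribed Dirichlet values, and
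\begin{equation}\label{weak}
\int_\Omega\Cbb\hatna v_j:\hatna w=0\quad\text{for all }w\in V,
\end{equation}
where $V$ is the space of vector fields in $H^1(\Omega)$ vanishing on $\p D$ and on $x=\pm L_1$. The effective extensional and shear moduli are defined by
\begin{align*}
E_*&=\frac{(1+\rho)(1-2\rho)}{1-\rho}\,\frac{L_1}{L_2}\int_{-L_2}^{L_2}\p_\nu v_1(L_1,y)\cdot\Psi_1\,dy,\\
\mu_*&=\frac{L_1}{L_2}\int_{-L_2}^{L_2}\p_\nu v_2(L_1,y)\cdot\Psi_2\,dy .
\end{align*}
Here Poisson's ratio $\rho$ and Young's modulus $E$ of the matrix are
$$
\rho=\frac{\lambda}{2(\lambda+\mu)},\qquad E=\frac{\mu(3\lambda+2\mu)}{\lambda+\mu}.
$$

\begin{theorem}[Flaherty-Keller formula]\label{thm:FK}
As $\epsilon\to0$,
$$
E_*=E\,\frac{L_1}{L_2}\frac{\pi}{\sqrt{\kappa_0}}\frac1{\sqrt\epsilon}+O(1)
\quad\text{and}\quad
\mu_*=\mu\,\frac{L_1}{L_2}\frac{\pi}{\sqrt{\kappa_0}}\frac1{\sqrt\epsilon}+O(1).
$$
\end{theorem}

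\section{Primal-dual variational principle}\label{sec:variation}

We first express the moduli through the energies
$$
\Ecal[u]:=\int_\Omega\Cbb\hatna u:\hatna u,\qquad \Ecal_j:=\Ecal[v_j].
$$
Uniqueness in \eqref{cell} gives $v_j(-x,-y)=-v_j(x,y)$, so the total tractions on the two vertical sides of $Y$ are opposite. By Green's formula,
$$
\Ecal_j=\frac12\int_{-L_2}^{L_2}\big(\p_\nu v_j(L_1,y)-\p_\nu v_j(-L_1,y)\big)\cdot\Psi_j\,dy
=\int_{-L_2}^{L_2}\p_\nu v_j(L_1,y)\cdot\Psi_j\,dy .
$$
Set $c_1:=\lambda+2\mu$ and $c_2:=\mu$. Since $(1+\rho)(1-2\rho)/(1-\rho)=E/c_1$, we obtain
\begin{equation}\label{moduli}
E_*=E\,\frac{L_1}{L_2}\,\frac{\Ecal_1}{c_1},\qquad
\mu_*=\mu\,\frac{L_1}{L_2}\,\frac{\Ecal_2}{c_2}.
\end{equation}

The following version of the principle of Prager and Synge \cite{PS} gives both bounds on $\Ecal_j$ at once.

\begin{lemma}[primal-dual variational principle]\label{lem:PS}
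Let $\varphi\in v_j+V$, and let $\sigma\in L^2(\Omega)$ be a symmetric matrix field such that
\begin{equation}\label{equil}
\int_\Omega\sigma:\hatna w=0\quad\text{for all }w\in V.
\end{equation}
Then
$$
0\le\Ecal[\varphi]-\Ecal_j\le\frac1\alpha\int_\Omega|\Cbb\hatna\varphi-\sigma|^2 .
$$
\end{lemma}

\begin{proof}
Let $w=\varphi-v_j\in V$. By \eqref{weak}, $\Ecal[\varphi]-\Ecal_j=\Ecal[w]\ge0$. By \eqref{weak}, \eqref{equil} and \eqref{coercive},
$$
\Ecal[w]=\int_\Omega(\Cbb\hatna\varphi-\sigma):\hatna w
\le\|\Cbb\hatna\varphi-\sigma\|_{L^2(\Omega)}\,\big(\Ecal[w]/\alpha\big)^{1/2},
$$
which is the second inequality.
\end{proof}

\section{Test functions}\label{sec:test}

We begin with the geometry. For small $|y|$, the section of $D$ at height $y$ is an interval $|x|<L_1-\delta(y)/2$, where $\delta(y)$ is the width of the gap between adjacent inclusions. The function $\delta$ is smooth and even, with $\delta(0)=\epsilon$ and $\delta''(0)=2\kappa_0$. Fix $L\in(0,L_2)$, independent of $\epsilon$, so small that $\delta$ is defined and $\kappa_0\le\delta''\le3\kappa_0$ on $[-L,L]$. On this interval, Taylor's formula gives
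\begin{equation}\label{taylor}
\delta(y)=\epsilon+\kappa_0y^2+O(y^4),\qquad
\delta(y)\ge\tfrac12\kappa_0y^2,\qquad |\delta'(y)|\le3\kappa_0|y| .
\end{equation}
Put $\delta(y):=\delta(L)$ for $L<|y|\le L_2$. Then, for $|y|\neq L$,
\begin{equation}\label{delta}
\delta\lesssim1,\qquad|\delta'|\lesssim\delta^{1/2},\qquad|\delta''|\lesssim1,
\qquad\text{and}\quad \delta\gtrsim1\ \text{ if }|y|\ge L/2 .
\end{equation}

Let $t:=x\mp L_1$ for $\pm x>0$, so that $t$ is the horizontal coordinate measured from the nearer vertical side of $Y$, and let
$$
\Pi:=\{(x,y)\in Y:\ |t|<\delta(y)/2\}.
$$
This set consists of two disjoint strips along the vertical sides. By convexity and symmetry, the sections of $D$ shrink as $|y|$ grows. Hence
\begin{equation}\label{inclusion}
\Omega\cap\{|y|\le L\}\subset\Pi\subset\Omega .
\end{equation}
The section of $\Pi$ at height $y$ has total length $\delta(y)$, so
\begin{equation}\label{slices}
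\int_\Pi\frac1{\delta^2}=\int_{-L_2}^{L_2}\frac{dy}{\delta(y)},\qquad
\int_\Pi\frac1\delta=2L_2 .
\end{equation}
In particular, any function which is $O(\delta^{-1/2})$ on $\Pi$ is $O(1)$ in $L^2(\Pi)$. Every error term below is of this kind.

The primal test function is the Keller-type function $\varphi_j:=\phi\,\Psi_j$, where
$$
\phi:=\pm\frac12+\frac{t}{\delta(y)}\quad\text{in }\Pi\cap\{\pm x>0\},\qquad
\phi:=0\quad\text{in }Y\setminus\Pi .
$$
The function $\phi$ is Lipschitz, vanishes on $\overline D$, and equals $\pm1/2$ on $x=\pm L_1$. So $\varphi_j\in v_j+V$. In $\Pi$ we have, by \eqref{delta},
\begin{equation}\label{gradphi}
\phi_x=\frac1\delta,\qquad|\phi_y|=\frac{|t\delta'|}{\delta^2}\lesssim\delta^{-1/2},
\end{equation}
and
\begin{equation}\label{kellerstress}
\Cbb\hatna\varphi_1=\begin{bmatrix}c_1/\delta&\mu\phi_y\\ \mu\phi_y&\lambda/\delta\end{bmatrix},\qquad
\Cbb\hatna\varphi_2=\begin{bmatrix}\lambda\phi_y&\mu/\delta\\ \mu/\delta&c_1\phi_y\end{bmatrix}.
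\end{equation}

For the dual test function, fix $\chi\in C_c^\infty(-L,L)$ with $\chi=1$ on $[-L/2,L/2]$, and let $g(y):=\chi(y)/\delta(y)$. In \eqref{kellerstress} we drop $\phi_y$, replace $1/\delta$ by $g$, and add the terms in $t$ that restore equilibrium:
\begin{equation}\label{sigma}
\sigma_1:=\begin{bmatrix}c_1g+\frac12\lambda t^2g''&-\lambda tg'\\ -\lambda tg'&\lambda g\end{bmatrix},\qquad
\sigma_2:=\begin{bmatrix}-\mu tg'&\mu g\\ \mu g&0\end{bmatrix}\qquad\text{in }\Omega .
\end{equation}
These matrices are symmetric and vanish near $\{|y|\ge L\}$. In particular they vanish where $\Omega$ meets the line $x=0$, across which $t$ jumps, so they are smooth on $\overline\Omega$. Moreover,
$$
\nabla\cdot\sigma_1=\begin{bmatrix}\lambda tg''-\lambda tg''\\ -\lambda g'+\lambda g'\end{bmatrix}=0,\qquad
\nabla\cdot\sigma_2=\begin{bmatrix}-\mu g'+\mu g'\\ 0\end{bmatrix}=0 .
$$
Therefore, for $w\in V$,
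\begin{equation}\label{parts}
\int_\Omega\sigma_j:\hatna w=\int_\Omega\sigma_j:\nabla w=\int_{\p\Omega}\sigma_jn\cdot w=0,
\end{equation}
because $\sigma_j=0$ on $y=\pm L_2$ and $w=0$ on the rest of $\p\Omega$. Thus $\sigma_j$ satisfies \eqref{equil}.

\section{Proof of Theorem \ref{thm:FK}}\label{sec:proof}

We first compute the energy of the Keller-type function, as in \cite{KY1}.

\begin{lemma}[Upper bound]\label{lem:upper}
For $j=1,2$,
$$
\Ecal_j\le\Ecal[\varphi_j]=\frac{c_j\pi}{\sqrt{\kappa_0\epsilon}}+O(1).
$$
\end{lemma}

\begin{proof}
The inequality is part of Lemma \ref{lem:PS}. The energy density of $\varphi_j$ is $c_j\phi_x^2+c_{3-j}\phi_y^2$, so \eqref{gradphi} and \eqref{slices} give
$$
\Ecal[\varphi_j]=c_j\int_{-L_2}^{L_2}\frac{dy}{\delta(y)}+O(1).
$$
For $0<|y|\le L$, \eqref{taylor} shows that
$$
\left|\frac1{\delta(y)}-\frac1{\epsilon+\kappa_0y^2}\right|\lesssim\frac{y^4}{y^2\cdot y^2}=1 .
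$$
The integrals of $1/\delta$ over $L<|y|<L_2$ and of $1/(\epsilon+\kappa_0y^2)$ over $|y|>L$ are $O(1)$. Hence
\[
\int_{-L_2}^{L_2}\frac{dy}{\delta(y)}=\int_{-\infty}^\infty\frac{dy}{\epsilon+\kappa_0y^2}+O(1)
=\frac{\pi}{\sqrt{\kappa_0\epsilon}}+O(1).\qedhere
\]
\end{proof}

We next show that this upper bound is sharp up to a constant.

\begin{lemma}[Lower bound]\label{lem:lower}
There is a constant $C$, independent of $\epsilon$, such that $\Ecal_j\ge\Ecal[\varphi_j]-C$ for $j=1,2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:PS} it is enough to bound $\Cbb\hatna\varphi_j-\sigma_j$ in $L^2(\Omega)$. Both terms vanish a.e.\ in $\Omega\setminus\Pi$, by \eqref{inclusion}. In $\Pi$, comparing \eqref{kellerstress} with \eqref{sigma} gives
\begin{equation}\label{difference}
|\Cbb\hatna\varphi_j-\sigma_j|\lesssim|\phi_y|+|g-1/\delta|+|tg'|+|t^2g''| .
\end{equation}
By \eqref{delta}, we have $|g-1/\delta|=|1-\chi|/\delta\lesssim1$ and, for $|y|<L$,
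$$
|(1/\delta)'|=\frac{|\delta'|}{\delta^2}\lesssim\delta^{-3/2},\qquad
|(1/\delta)''|\le\frac{|\delta''|}{\delta^2}+\frac{2|\delta'|^2}{\delta^3}\lesssim\delta^{-2}.
$$
Since $\chi$ is fixed and $\delta\lesssim1$, the product rule gives $|g'|\lesssim\delta^{-3/2}$ and $|g''|\lesssim\delta^{-2}$. As $|t|\le\delta/2$ in $\Pi$, these bounds and \eqref{gradphi} show that each term on the right of \eqref{difference} is $O(\delta^{-1/2})$. By \eqref{slices},
\[
\int_\Omega|\Cbb\hatna\varphi_j-\sigma_j|^2\lesssim\int_\Pi\frac1\delta=2L_2 .\qedhere
\]
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} give
\begin{equation}\label{final}
\frac{\Ecal_j}{c_j}=\frac{\pi}{\sqrt{\kappa_0\epsilon}}+O(1),\qquad j=1,2,
\end{equation}
and substituting this into \eqref{moduli} proves Theorem \ref{thm:FK}. \qed

\begin{remark}
The proof applies to other cell problems as well. Replace $V$ by any closed subspace of
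$$
\{w\in H^1(\Omega):\ w=0\text{ on }\p D,\ \ w(L_1,\cdot)=w(-L_1,\cdot)\},
$$
and let $v_j$ minimize $\Ecal$ over $\varphi_j+V$, so that \eqref{weak} holds. Since $\sigma_j$ takes the same values on the two sides $x=\pm L_1$, their contributions to \eqref{parts} cancel. Nothing else changes, so \eqref{final} remains true. Requiring $w=0$ on $x=0$ gives the problem in the translated cell of \cite[section 3]{KY1}. Requiring $w(\cdot,L_2)=w(\cdot,-L_2)$ instead gives the fully periodic cell problem.
\end{remark}

\end{document}
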